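\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Root-Counting Approach to Proximity Gaps and Correlated Agreement
for Random Linear Codes and Random Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
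\maketitle

\begin{abstract}
A code has a proximity gap if a line, affine space or curve with many points
near the code must lie near it entirely. Yuan and Zhu proved this property,
and the stronger property of correlated agreement, for random linear codes
and random Reed--Solomon codes of rate $R$ at radii approaching $1-R$.

We give a short, self-contained proof of their results with the same radii and
alphabet sizes. Gaussian elimination with random pivots turns the given family
of words into one nonzero low-degree polynomial, which has a good chance of
vanishing at each bad parameter. Counting its roots handles lines, spaces and
curves together. For random linear codes, a union bound of a few lines
completes the proof.

For random Reed--Solomon codes over fields of size
$n\cdot2^{O(\varepsilon^{-3})}$, the original proof invokes the local-profile
theorem of Levi, Mosheiff and Shagrithaya. We prove what is needed from scratch
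in about a page, using the pigeonhole principle and the roots of one
determinant.
\end{abstract}

\section{Introduction}

Proximity gaps go back to Rothblum, Vadhan and Wigderson~\cite{RVW13}, and they
underlie the soundness of many interactive oracle proofs of
proximity~\cite{BCIKS23,ACFY25}. A verifier who wants to know whether several
words are close to a code tests a random combination of them instead. This is
sound if the combination is rarely close unless all combinations are.
Correlated agreement asks for more: the original words should agree with
codewords on one common large set of coordinates.

For a code of rate $R$, the natural limit on the relative radius in such
statements is $1-R$. Yuan and Zhu~\cite{YZ26a} showed that random linear codes
and random Reed--Solomon (RS) codes approach this limit over small alphabets.
This paper gives a simpler proof of their theorems. Beyond linear algebra, it
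uses only the usual bounds on the number of roots of a polynomial.

\subsection{Related Work}

Ben-Sasson et al.~\cite{BCIKS23} proved proximity gaps for RS codes up to the
Johnson radius. Radii near $1-R$ were reached for subspace-design codes and
random ensembles by Goyal and Guruswami~\cite{GG25}, and for folded RS codes
also in~\cite{JLR26}. Jeronimo~\cite{Jer26} reaches them for all RS codes over
prime fields. His error is $n^{O_\varepsilon(1)}/q$, so that result concerns
larger fields than ours.

The work closest to ours is~\cite{YZ26a}. It collects the error vectors of a
bad line in a witness matrix, lowers the rank of this matrix by discarding
columns, and reconstructs a line from the remaining columns. It then takes a
union bound over syndrome lines and sets of parameters. The argument is
repeated for affine spaces and for curves. Later, Goyal, Guruswami, Sun and
Wootters~\cite{GGSW26a,GGSW26b} treated curve decoding as a local property.
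Their longer route gives an error polynomial in $1/\varepsilon$, and RS fields
of size $n\cdot2^{O(\varepsilon^{-2})}$. We do not recover these two
improvements.

For random RS codes, \cite{GG25,YZ26a,GGSW26a} rely on the local-profile
theorem of Levi, Mosheiff and Shagrithaya~\cite{LMS25}. Its proof exposes the
evaluation points one at a time, tracks a potential function, and recurses
through quotients over $\F_q(Z)$ whose degrees have to be controlled. The
sharper version in~\cite{GGSW26b} and the extension to algebraic geometry codes
in~\cite{YZ26b} keep this outline.

\subsection{Overview of Our Approach and Contributions}

We follow~\cite{YZ26a} in using two properties of the code: it has large
distance, and a few low-weight vectors cannot span many independent codewords.
We call the second property \emph{evasiveness}.

\paragraph{Random linear codes.}
View the line, space or curve as a vector $\bu$ of polynomials. Evasiveness
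confines the relevant codewords to a subcode of constant dimension. We
eliminate this subcode with random pivots, apply the same operations to $\bu$,
and read off a random nonzero entry $f$ of the result. If all the chosen
coordinates miss the error positions of $\bu(\alpha)$, then $f(\alpha)=0$.
Since $f$ has few roots, few parameters $\alpha$ are bad.

The pivot step is the pruning step of Kopparty, Ron-Zewi, Saraf and
Wootters~\cite{KRSW23}. Pruning was brought to proximity gaps in~\cite{GG25},
and it is also the rank reduction of~\cite{YZ26a}. The final root count is the
one used in~\cite{BKS18}. Our change is to pivot on $\bu$ itself. Then no family
has to be reconstructed from its points, so there are no general-position
conditions or degenerate cases, and the shape of the family plays no role.

\begin{thm}[Informal; Theorem~1.1 of~\cite{YZ26a}]
With high probability, a random linear code of rate $R$ has proximity gaps and
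correlated agreement for lines, affine spaces and curves in both of the
following settings.
\begin{enumerate}
\item Large alphabets: $q=\Theta(n)$ and the radius is $\rho<1-R-\varepsilon$.
The error is $O(n)/q$ and there is no loss in the radius.
\item Constant alphabets: $q\ge(2/\varepsilon)^{2/\varepsilon}$ and
$\rho<1-R-\varepsilon-\varepsilon/\log_2(1/\varepsilon)$. The error is $O(1)/q$
and the conclusion holds at radius $\rho+\varepsilon$.
\end{enumerate}
\end{thm}

The precise statement is Theorem~\ref{thm:rlc}.

\paragraph{Random Reed--Solomon codes.}
If an RS code is not evasive, then some vector of low-degree polynomials
satisfies too many linear conditions at the evaluation points. Consider the
$\F_q(Z)$-span of all solutions. Dropping $g$ conditions enlarges this span no
more than raising the degree bound by $g$ does. By the pigeonhole principle, at
some degree bound it does not grow at all, and then \emph{any} $n-g$ of the
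points determine it. A root count shows that some $g$ points lie in small sets
determined by the span, and hence by the other points. This is very unlikely.

This pigeonhole argument is the main new idea of the paper. It replaces the
exposure process, the potential function and the quotients over $\F_q(Z)$.
The use of $\F_q(Z)$-spans, their specialization to $\F_q$, and the initial
normalization are from~\cite{LMS25}. Counting roots of a determinant with
multiplicity is as in~\cite{GK16}, and union bounds over evaluation points at
which a rank drops appear in~\cite{GZ23,AGGLZ25}.

\begin{thm}[Informal; Theorem~1.3 of~\cite{YZ26a}]
If $q\ge n\cdot2^{O_{m,\ell}(\varepsilon^{-3})}$, then with high probability a
random RS code of rate $R$ has correlated agreement for affine $m$-spaces and
degree-$\ell$ curves at every radius $\rho\le1-R-\varepsilon$.
\end{thm}

The precise statement is Theorem~\ref{thm:rs}.

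\begin{rmk}[Comparison with~\cite{YZ26a}]
The proof gives slightly more than the original. It yields \emph{mutual}
correlated agreement, and it covers distinct evaluation points with no loss in
the radius. It also avoids the list-decoding theorem that~\cite{YZ26a} uses to
pass from lines to spaces. We recover the explicit error bounds
of~\cite{YZ26a}, apart from one floor sign in the bound for curves in RS codes
at radii below $\varepsilon/4$. That floor cannot be kept in general; see
Appendix~\ref{app:round}.
\end{rmk}

\section{Preliminaries}

\subsection{General Notation}

Throughout, $\cC\subseteq\F_q^n$ is a linear code with minimum distance
$d(\cC)$. For a vector $\bx$ of scalars or of polynomials, $\supp(\bx)$ is the
set of positions of its nonzero entries, and $\wt(\bx):=|\supp(\bx)|$. A word is
\emph{$E$-close} if it differs from some codeword in at most $E$ positions. For
integers $0\le E\le E^+$, put
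\[
\Lambda:=\frac{E^++1}{E^+-E+1}.
\]
We assume that $Rn$ is an integer and that $n$ is large in terms of the fixed
parameters. We use the Schwartz--Zippel bound: a nonzero polynomial of total
degree at most $\ell$ vanishes on at most an $\ell/q$ fraction of $\F_q^m$.

\subsection{Polynomial families and the correlated-agreement property}

An \emph{$(\ell,h)$-family} is a polynomial $\bu(Z_1,\dots,Z_m)$ with
coefficients in $\F_q^n$, of total degree at most $\ell$ and with at most $h$
terms. We also regard it as a vector $(u_1,\dots,u_n)$ of polynomials, so
$\supp(\bu)$ is the union of the supports of its coefficients. Affine
$m$-spaces are $(1,m+1)$-families, and degree-$\ell$ curves are
$(\ell,\ell+1)$-families. Let $\cC[Z]$ be the set of polynomials in
$Z_1,\dots,Z_m$ with coefficients in $\cC$.

\begin{defn}[Mutual correlated agreement]\label{def:mca}
A parameter $\alpha\in\F_q^m$ is \emph{bad} for $\bu$ if there is a vector
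$\bx_\alpha$ of weight at most $E$ such that $\bu(\alpha)-\bx_\alpha\in\cC$ and
\begin{equation}\label{eq:bad}
|\supp(\bu-\bc)\setminus\supp(\bx_\alpha)|\ge E^+-E+1
\qquad\text{for every }\bc\in\cC[Z].
\end{equation}
The code has \emph{$(\ell,h,E,E^+,\tau)$-mutual correlated agreement} if, for
every $(\ell,h)$-family, at most a $\tau$ fraction of the parameters are bad.
\end{defn}

For $E^+=E$ this is the notion of~\cite{ACFY25}. It implies both properties
studied in~\cite{YZ26a}. Indeed, suppose that $\bu(\alpha)$ is $E$-close for
more than a $\tau$ fraction of the parameters. One of these parameters is not
bad, so $\wt(\bu-\bc)\le E^+$ for some $\bc\in\cC[Z]$. This is
\emph{correlated agreement}. It follows that every $\bu(\alpha)$ is
$E^+$-close, which is the \emph{proximity gap}.

The next lemma serves only to make the bounds for affine spaces independent of
the dimension. Reductions of this kind are known~\cite{GG25,BCGM26}, and
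Appendix~\ref{app:lift} gives the short proof.

\begin{lemma}\label{lem:lift}
Suppose that every line has at most $K$ bad parameters. Let $\bu$ be a family of
degree at most $1$ in any number of variables.
\begin{enumerate}
\item If $\bu(\alpha)$ is $E$-close for more than a $K/(q-1)$ fraction of the
parameters, then every $\bu(\alpha)$ is $E^+$-close.
\item If $E^+=E$, then at most a $K/(q-1)$ fraction of the parameters are bad
for $\bu$.
\end{enumerate}
\end{lemma}

\section{Correlated Agreement of Evasive Codes}

\begin{defn}[Evasive code]
The code $\cC$ is \emph{$(E,h,s)$-evasive} if the span of any $s+h+1$ vectors of
weight at most $E$, not necessarily distinct, meets $\cC$ in dimension at most
$s$.
\end{defn}

\begin{thm}\label{thm:det}
Let $\cC$ be $(E,h,s)$-evasive, and let $d$ be a real number with
$d(\cC)\ge d>E$. For all $\ell\ge1$ and $E^+\ge E$, the code has
$(\ell,h,E,E^+,K/q)$-mutual correlated agreement, where
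\[
K=\ell\,\Lambda\left(\frac{d}{d-E}\right)^{s}.
\]
\end{thm}

\begin{proof}
Let $\bu$ be an $(\ell,h)$-family with at least one bad parameter. Fix
$\bx_\alpha$ for each bad $\alpha$, let $W$ be the span of these vectors, and
put $\cC_0:=W\cap\cC$. Modulo $\cC$, the space $W$ lies in the span of the $h$
coefficients of $\bu$. Hence $s+h+1$ independent vectors $\bx_\alpha$ would span
$s+1$ independent codewords, which is excluded. So $W$ is spanned by at most
$s+h$ of them, and evasiveness gives $\dim\cC_0\le s$.

Extend a complement of $\cC_0$ in $W$ to a complement $U$ of $\cC$ in $\F_q^n$.
Subtracting an element of $\cC[Z]$ from $\bu$ does not affect
Definition~\ref{def:mca}, so we may assume that the coefficients of $\bu$ lie in
$U$. Since $\cC\cap(U+W)=\cC_0$, every bad $\alpha$ then satisfies
\begin{equation}\label{eq:inv}
\bu(\alpha)-\bx_\alpha\in\cC_0.
\end{equation}

Now run the following experiment. While $\cC_0\ne0$, take a nonzero
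$\bc\in\cC_0$, choose a pivot $i\in\supp(\bc)$ uniformly, and replace $\cC_0$
and $\bu$ by their images under
\[
\by\longmapsto\by-\frac{y_i}{c_i}\,\bc .
\]
Each step shrinks $\cC_0$ to a subcode of dimension one less. It changes $\bu$
by an element of $\cC[Z]$ and does not raise its degree. When $\cC_0=0$, choose
$i\in\supp(\bu)$ uniformly and output $f:=u_i$. This support is nonempty
by~\eqref{eq:bad}, and $f$ is a nonzero polynomial of degree at most $\ell$.

Fix a bad $\alpha$. Whatever happened earlier, each pivot misses
$\supp(\bx_\alpha)$ with probability at least $1-E/d$. In that case the map
fixes $\bx_\alpha$, so it preserves~\eqref{eq:inv}. Thus the final $\bu$
satisfies $\bu(\alpha)=\bx_\alpha$ with probability at least $(1-E/d)^s$.
By~\eqref{eq:bad}, its support has at least $E^+-E+1$ elements outside
$\supp(\bx_\alpha)$, and it has at most $E$ inside. So the last choice misses
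$\supp(\bx_\alpha)$ with probability at least $1/\Lambda$. Therefore
\[
\Pr[f(\alpha)=0]\ge(1-E/d)^s/\Lambda=\ell/K .
\]
Sum this over the bad $\alpha$. As $f$ always has at most $\ell q^{m-1}$ roots,
there are at most $Kq^{m-1}$ bad parameters.
\end{proof}

\section{Proximity Gap and Correlated Agreement of Random Linear Codes}

In this section $\cC=\ker H$, where $H\in\F_q^{r\times n}$ is uniform and
$r=(1-R)n$. One estimate gives both distance and evasiveness.

\begin{lemma}\label{lem:union}
The probability that some $t$ vectors of weight at most $w$ span $b$ independent
codewords is at most $(2^nq^w)^t\,q^{tb}\,q^{-rb}$.
\end{lemma}

\begin{proof}
There are at most $(2^nq^w)^t$ choices for the vectors, and at most $q^{tb}$
choices for $b$ independent vectors in their span. Each of the $r$ rows of $H$
annihilates these $b$ vectors with probability $q^{-b}$, independently.
\end{proof}

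\begin{thm}\label{thm:rlc}
Fix $R\in(0,1)$, $0<\varepsilon<(1-R)/2$, $\rho>0$, and integers $\ell\ge1$,
$h\ge2$. Put $E:=\lfloor\rho n\rfloor$,
$s:=\lceil h(1-R)/\varepsilon\rceil-h-1$ and
$a_\varepsilon:=\varepsilon/\log_2(1/\varepsilon)$. Assume one of the following.
\begin{enumerate}
\item Large alphabets: $q\to\infty$ with $n$, $\delta:=1-R-\varepsilon$,
$\rho<\delta$, $E^+=E$, and
\[
K:=\ell(E+1)\left(\frac{\delta n}{\delta n-E}\right)^s.
\]
\item Constant alphabets: $q\ge(2/\varepsilon)^{1/\varepsilon}$,
$\delta:=1-R-a_\varepsilon$, $\rho<\delta-\varepsilon$,
$E^+\ge E+\lfloor\varepsilon n\rfloor$, and
\[
K:=\ell\left(1+\frac{\rho}{\varepsilon}\right)
\left(\frac{\delta}{\delta-\rho}\right)^s.
\]
\end{enumerate}
With probability $1-q^{-\Omega(n)}$, the code $\cC$ has $d(\cC)>\delta n$ and
has $(\ell,h,E,E^+,K/q)$-mutual correlated agreement.
\end{thm}

\begin{proof}
In the first case $\log_q2\to0$. In the second,
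$\log_q2\le\varepsilon/(1+\log_2(1/\varepsilon))<a_\varepsilon$. So in both
cases there is a constant $\eta>0$ with
\[
\delta+\log_q2\le1-R-\eta,\qquad\rho+\log_q2\le1-R-\varepsilon-\eta .
\]
Lemma~\ref{lem:union} with $t=b=1$ and $w=\delta n$ gives
$\Pr[d(\cC)\le\delta n]\le q^{1-\eta n}$. Next take $w=E$, $b=s+1$ and $t=b+h$,
so that $t\varepsilon\ge h(1-R)$. The code fails to be $(E,h,s)$-evasive with
probability at most
\[
q^{\,tb+t(1-R-\varepsilon-\eta)n-(t-h)(1-R)n}\le q^{\,tb-t\eta n}.
\]
Now apply Theorem~\ref{thm:det} with $d=\delta n$. We have $\Lambda=E+1$ in the
first case and $\Lambda\le1+\rho/\varepsilon$ in the second.
\end{proof}

\begin{rmk}
Taking $(\ell,h)$ to be $(1,2)$, $(1,m+1)$ and $(\ell,\ell+1)$ gives
Theorems~3.9, 4.9, 4.10, 5.9, 5.10 and Corollary~3.11 of~\cite{YZ26a}, each with
the same or a smaller exponent $s$. Lemma~\ref{lem:lift} then gives their
proximity gap for spaces of all dimensions and their Corollary~4.11. For lines
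in the second case,
$K\le\varepsilon^{-(s+1)}\le\varepsilon^{-2/\varepsilon}$. So the error $K/q$ is
at most $2^{-2/\varepsilon}$ once $q\ge(2/\varepsilon)^{2/\varepsilon}$.
\end{rmk}

\section{Correlated Agreement for Random Reed--Solomon Codes}

In this section $k=Rn$, the points $a_1,\dots,a_n\in\F_q$ are independent and
uniform, $Z$ is a single variable, and
\[
\cC=\{(P(a_1),\dots,P(a_n)):P\in\F_q[Z],\ \deg P<k\}.
\]
Call $i$ a \emph{repeat} if $a_i\in\{a_1,\dots,a_{i-1}\}$. Given the earlier
points, this has probability at most $n/q$. Hence
\begin{equation}\label{eq:repeat}
\Pr[\text{there are at least $g$ repeats}]\le2^n(n/q)^g .
\end{equation}
The next lemma takes the place of the local-profile theorem of~\cite{LMS25}.

\begin{lemma}\label{lem:profile}
Let $b,g\ge1$ be integers, let $q>bn$, and put $\theta:=k+(b+1)g$. Fix subspaces
$V_1,\dots,V_n\subseteq\F_q^b$ with $\sum_i\codim V_i\ge\theta b$. Consider the
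event that some $\bP\in\F_q[Z]^b$, whose entries have degree less than $k$ and
are linearly independent over $\F_q$, satisfies $\bP(a_i)\in V_i$ for all $i$.
Its probability is at most $(b+1)2^n(bn/q)^g$.
\end{lemma}

\begin{proof}
The hypothesis forces $\theta\le n$. Fix matrices $L_i$ over $\F_q$ with
$\ker L_i=V_i$.

\medskip\noindent\emph{Step 1: normalization.}
By induction on $b$, we may assume that
\begin{equation}\label{eq:normal}
\sum_i\dim L_iY\ge\theta\dim Y\qquad\text{for every subspace }Y\subseteq\F_q^b.
\end{equation}
Indeed, a subspace $Y$ violating~\eqref{eq:normal} is neither $0$ nor $\F_q^b$.
So it is the kernel of a linear surjection $\pi:\F_q^b\to\F_q^{b'}$ with
$1\le b'<b$. The numbers $\codim\pi V_i=\codim V_i-\dim L_iY$ sum to at least
$\theta b'$. If $\bP$ is as in the statement, then $\pi\bP$ has independent
entries and $\pi\bP(a_i)\in\pi V_i$. Thus the lemma for $b'$ gives the bound.

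\medskip\noindent\emph{Step 2: a span determined by any $n-g$ points.}
For $G\subseteq[n]$ and $j\ge0$, define
\[
D_j^G:=\spn_{\F_q(Z)}\bigl\{\bP\in\F_q[Z]^b:\
\deg\bP<k+jg,\ \ \bP(a_i)\in V_i\text{ for all }i\notin G\bigr\},
\]
and write $D_j:=D_j^\emptyset$. Multiplying by $\prod_{i\in G}(Z-a_i)$ restores
the conditions at $G$, so
\[
D_j\subseteq D_j^G\subseteq D_{j+1}\qquad\text{whenever }|G|=g .
\]
Suppose that the event occurs. Then
$0\ne D_0\subseteq\dots\subseteq D_b\subseteq\F_q(Z)^b$, so $D_j=D_{j+1}$ for
some $j<b$. For this $j$,
\begin{equation}\label{eq:stable}
D_j=D_j^G\qquad\text{for every $G$ of size $g$}.
\end{equation}

\medskip\noindent\emph{Step 3: many points are exceptional.}
For every subspace $D\subseteq\F_q(Z)^b$ spanned by polynomial vectors of degree
less than $n$, fix in advance a matrix $N_D$ whose columns are a basis of such
vectors. Call $a\in\F_q$ \emph{exceptional for $(D,i)$} if
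\[
\rank L_iN_D(a)<\dim_{\F_q(Z)}L_iD .
\]
All such $a$ are roots of one nonzero minor of $L_iN_D$, so there are at most
$bn$ of them.

Take $D=D_j$, and put $e:=\dim D\ge1$ and $r_i:=\dim L_iD\le e$. Choose a basis
of $D$ among the vectors that define $D_j$, and let $M$ be the $b\times e$
matrix with these columns. Then $L_iM(a_i)=0$ for all $i$. Let $\Delta$ be a
nonzero $e\times e$ minor of $M$, so that
\[
\deg\Delta\le e(k+jg)\le e(\theta-2g)<q .
\]
Pick $z\in\F_q$ with $\Delta(z)\ne0$. The column space $Y$ of $M(z)$ has
dimension $e$, and $\dim L_iY\le r_i$ because evaluation cannot raise a rank. So
\eqref{eq:normal} gives $\sum_ir_i\ge\theta e$.

Suppose that $a_i$ is not exceptional for $(D,i)$. The matrix $[M\mid N_D]$ has
rank $e$, so its columns evaluated at $a_i$ span a space of dimension at most
$e$. On this space $L_i$ has rank at least $r_i$, and it kills the columns of
$M(a_i)$. Hence $\rank M(a_i)\le e-r_i$. After invertible column operations over
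$\F_q$, some $r_i$ columns of $M$ vanish at $a_i$. Therefore $(Z-a_i)^{r_i}$
divides $\Delta$.

Let $J$ be the set of $i$ such that $i$ is a repeat or $a_i$ is exceptional for
$(D,i)$. The points $a_i$ with $i\notin J$ are distinct, so
\[
\theta e\le\sum_ir_i\le\deg\Delta+e|J|\le e(\theta-2g+|J|).
\]
Thus $|J|\ge2g$.

\medskip\noindent\emph{Step 4: the union bound.}
By Step~3 and~\eqref{eq:stable}, the event implies one of two things. Either
there are at least $g$ repeats, or there are $j<b$ and a set $G$ of size $g$
such that $a_i$ is exceptional for $(D_j^G,i)$ for all $i\in G$. For fixed $j$
and $G$, the space $D_j^G$ depends only on the points outside $G$. Conditioning
on those points shows that the second alternative has probability at most
$(bn/q)^g$. Sum over the at most $b2^n$ pairs $(j,G)$ and
add~\eqref{eq:repeat}.
\end{proof}

We now deduce evasiveness. The passage from low-weight vectors to the subspaces
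$V_i$ is the one used in~\cite[Section~6]{YZ26a}.

\begin{thm}\label{thm:rs}
Fix $R\in(0,1)$, $0<\varepsilon<(1-R)/2$ and an integer $h\ge2$. Put
$b:=\lceil2h(1-R)/\varepsilon\rceil$, $t:=b+h$ and $d:=(1-R-\varepsilon/4)n$,
and assume
\[
q\ge bn\cdot2^{4b(t+4)/\varepsilon}=n\cdot2^{O(h^2/\varepsilon^3)}.
\]
With probability at least $1-4^{-n}$, the code $\cC$ has dimension $k$, has
$d(\cC)\ge d$, and has $(\ell,h,E,E^+,K/q)$-mutual correlated agreement with
\[
K=\ell\,\Lambda\left(\frac{d}{d-E}\right)^{b-1}
\]
for all $\ell\ge1$, $E\le(1-R-\varepsilon)n$ and $E^+\ge E$. For uniformly
random distinct evaluation points, the same holds with probability at least
$1-2^{-n}$.
\end{thm}

\begin{proof}
Put $w:=(1-R-\varepsilon)n$ and $g:=\lfloor\varepsilon n/(2b+2)\rfloor$. If
there are fewer than $g$ repeats, a nonzero polynomial of degree less than $k$
vanishes on fewer than $k+g\le n-d$ coordinates. This gives the dimension and
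the distance. By Theorem~\ref{thm:det}, it remains to show that $\cC$ is
$(w,h,b-1)$-evasive.

Suppose that $\bx_1,\dots,\bx_t$ have weight at most $w$ and span $b$
independent codewords $\sum_jA_{p,j}\bx_j$, where $p\in[b]$ and
$A\in\F_q^{b\times t}$. These codewords are the evaluations of independent
polynomials $P_1,\dots,P_b$ of degree less than $k$. The vector
$\bP=(P_1,\dots,P_b)$ satisfies
\[
\bP(a_i)\in V_i:=\spn\{A_{*,j}:i\in\supp(\bx_j)\}\qquad\text{for all }i.
\]
Since $\sum_i\dim V_i\le tw$ and $hw\le b\varepsilon n/2$, we have
\[
\sum_i\codim V_i\ge b(n-w)-hw\ge b(k+\varepsilon n/2)\ge b\bigl(k+(b+1)g\bigr).
\]
The tuple $(V_1,\dots,V_n)$ is determined by $A$ and the $t$ supports, so it has
at most $q^{tb}2^{tn}$ possible values. By Lemma~\ref{lem:profile}
and~\eqref{eq:repeat}, the total failure probability is at most
\[
q^{tb}2^{tn}\,(b+2)2^n\left(\frac{bn}{q}\right)^{g}
=(b+2)(bn)^{tb}\,2^{(t+1)n}\left(\frac{bn}{q}\right)^{g-tb}.
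\]
For large $n$ we have $g-tb\ge\varepsilon n/(4b)$. The last factor is then at
most $2^{-(t+4)n}$, and the whole expression is at most $4^{-n}$.

Finally, the points are distinct with probability at least
$(1-n/q)^n\ge2^{-n}$. Conditioning on this event raises the failure probability
to at most $2^{-n}$.
\end{proof}

\begin{rmk}
Take $h=m+1$ for affine $m$-spaces and $h=\ell+1$ for degree-$\ell$ curves. In
both cases $K\le n\cdot2^{O(h\varepsilon^{-1}\log(1/\varepsilon))}$, which is far
below $q$. The exponent $b-1$ is less than half of the one
in~\cite[Theorem~6.6]{YZ26a}.
\end{rmk}

\appendix

\section{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

\begin{proof}
(1) Suppose that $\bu(\beta)$ is not $E^+$-close. On a line through $\beta$, the
family has no correlated agreement, so every parameter with an $E$-close value
is bad for that line. These lines partition $\F_q^m\setminus\{\beta\}$ into sets
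of size $q-1$, and each contains at most $K$ such parameters.

(2) Choose $\alpha,v\in\F_q^m$ and $z\in\F_q$ uniformly and independently, and
consider the line $\by(T):=\bu(\alpha-zv+Tv)$. It is independent of $z$, so $z$
is bad for it with probability at most $K/q$.

Suppose that $\alpha$ is bad for $\bu$. Let $\cC'$ be the sum of $\cC$ and the
space of vectors supported in $\supp(\bx_\alpha)$. Since $E^+=E$,
condition~\eqref{eq:bad} says exactly that some coefficient of $\bu$ lies
outside $\cC'$. As $\bu(\alpha)\in\cC'$, the linear part of $\bu$ is nonzero
modulo $\cC'$. So the slope of $\by$ lies outside $\cC'$ with probability at
least $1-1/q$. In that case $z$ is bad for $\by$, with the same vector
$\bx_\alpha$. Hence $(1-1/q)\Pr[\alpha\text{ is bad}]\le K/q$.
\end{proof}

\section{Rounding in the Reed--Solomon bound}\label{app:round}

This appendix is needed only to compare constants. Theorem~6.6 of~\cite{YZ26a}
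is stated with
\[
\ell\,\lfloor\Lambda\rfloor
\left(\frac{\lfloor d\rfloor}{\lfloor d\rfloor-E}\right)^{s^*},
\qquad s^*:=\left\lceil\frac{4h(1-R)}{\varepsilon}\right\rceil,
\]
in place of the $K$ of Theorem~\ref{thm:rs}, where $\ell=1$ for affine spaces.
Only the floor on $\Lambda$ could make this smaller than our bound.

\paragraph{Affine spaces.}
If $\ell=1$ and $q>n$, then Theorem~\ref{thm:det} holds with
$\lfloor\Lambda\rfloor$. To see this, let $\bu$ be the final family in its
proof, and say that a bad $\alpha$ survives if $\bu(\alpha)=\bx_\alpha$. At a
survivor, at least a $1/\Lambda$ fraction of the nonzero entries of $\bu$
vanish. Since $n$ hyperplanes cannot cover $\F_q^m$, there is a direction along
which every nonconstant entry has nonzero slope. On a line in this direction,
each nonzero entry vanishes at most once, so the line has at most
$\lfloor\Lambda\rfloor$ survivors. Thus there are at most
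$\lfloor\Lambda\rfloor q^{m-1}$ survivors, while each bad parameter survives
with probability at least $(1-E/d)^s$.

\paragraph{Curves.}
If $E^+=E$, then $\Lambda$ is an integer. If $E\ge\varepsilon n/4$, our smaller
exponent pays for the floor. Indeed $\Lambda\le2\lfloor\Lambda\rfloor$, and
Bernoulli's inequality gives
\[
\left(\frac{d}{d-E}\right)^{s^*-(b-1)}
\ge1+\frac{E}{d}\cdot\frac{2h(1-R)}{\varepsilon}\ge2 .
\]

In the remaining range, the bound with the floor can fail. Take $\ell=2$ and
$E^+=3E-1$, so that $\lfloor\Lambda\rfloor=1$. Let $E/n$ be a positive constant
so small that $6E\le d$ and the stated bound is less than $3$. Choose distinct
$\beta_1,\beta_2,\beta_3\in\F_q$ and three disjoint blocks of $E$ coordinates.
Let $\bu$ equal $\prod_{p\ne j}(Z-\beta_p)$ on block $j$, and $0$ elsewhere. Each
of the three words $\bu(\beta_j)$ has weight $E$, so the stated bound would give
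$\wt(\bu-\bc)\le E^+$ for some $\bc\in\cC[Z]$. Then $\wt(\bc)<6E\le d(\cC)$, so
$\bc=0$. This contradicts $\wt(\bu)=3E$.

\end{document}
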